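# Ranking sets of objects under propositional constraints: a P versus NEXP dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominance and independence cannot both be satisfied when all sets of objects must be ranked, but they may be compatible on a family of feasible sets. Maly asked for which classes of formulas such rankings of the models exist and can be recognised without an exponential blow-up. For linear rankings and a given order on the objects, we classify every finite Boolean constraint language. The problem is in P for four explicit classes and is NEXP-complete otherwise, in particular for Horn and dual Horn constraints. The algorithms follow from an exact characterisation of the orderable ample families. For unrestricted formulas, the hardness extends to rankings with ties and to strong orderability. We also prove that weak orderability under dominance and independence is NP-complete, which Maly left open.

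## 1. Introduction

Let X be a set of n objects with a linear order <. A *domain* is a family F ⊆ 2^X. It may contain ∅, but ∅ is never ranked. We write A+x for A∪{x}, and read A<x and A<B elementwise.

A *lift* is a weak order ⪯ on the nonempty members of F with the following two properties, whenever the sets shown are ranked and x is a new element.

- **(D) Dominance.** If A<x then A ≺ A+x. If x<A then A+x ≺ A.
- **(I) Independence.** If A ≺ B then A+x ⪯ B+x.

A *linear lift* is a lift without ties. For linear lifts, (I) coincides with *strict independence*, whose conclusion is A+x ≺ B+x. The optional *extension rule* asks that singletons be ranked according to <. A domain is *strongly* orderable if it has a lift for every order on X, and *weakly* orderable if it has one for some order.

### Previous results

Kannai and Peleg [8] proved that 2^X has no lift for n ≥ 6. It has one for n ≤ 5 [2]. Barberà and Pattanaik [3] proved that it has no linear lift for n ≥ 3.

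Maly, Truszczyński and Woltran [10] characterised strong and weak orderability under strict independence for the connected vertex sets of a graph. In particular, forests are strongly orderable.

For explicitly listed domains, orderability for a given order is NP-complete [11], and strong orderability is Π₂ᵖ-complete [9]. Maly [9] also proved NEXP-hardness when a circuit generates the list. His reduction uses exponentially many objects, so it does not apply to a formula whose variables are the objects. Three of the questions he leaves open are:

1. For which classes of formulas can the models be ranked, and which representations avoid the exponential blow-up?
2. How does the complexity depend on the number of objects?
3. What is the complexity of weak orderability under (D) and (I)?

### New results

Let Γ be a finite set of Boolean relations. A *Γ-formula* is a conjunction of constraints from Γ, applied to variables and to the constants 0 and 1, in which some variables may be existentially quantified. Its free variables are the objects, and its models form the domain.

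Γ belongs to one of the following classes if all its relations are conjunctions of the constraints shown.

| Class | Constraints |
|---|---|
| affine | linear equations modulo 2 |
| bijunctive | clauses with at most two literals |
| IHSB⁺ | positive clauses, implications x→y, negative unit clauses |
| IHSB⁻ | negative clauses, implications x→y, positive unit clauses |

**Theorem 1 (Dichotomy).** *Given a Γ-formula and an order on its objects, deciding whether a linear lift exists is in P if Γ is affine, bijunctive, IHSB⁺ or IHSB⁻. For every other finite Γ it is NEXP-complete.*

Since P ≠ NEXP, the dividing line is unconditional. In the polynomial cases we also construct a lift, when one exists, in which two sets can be compared in polynomial time.

The algorithms rest on a structure theorem. Put

F^x = {A ⊆ X−x : A ∈ F and A+x ∈ F}.

A family is *isometric* if any two members A, B are joined inside it by |A△B| single-object changes. It is *ample* if it and all its iterated reductions F^x, F^{xy}, … are isometric [1]. Examples include all downward-closed and upward-closed families, budget constraints, convex geometries, antimatroids, and the subtrees of a tree together with ∅ (see [5, §3]).

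**Theorem 2.** *An ample domain has a linear lift if and only if it has neither of the following:*

- *(O1) three objects all eight of whose subsets are members;*
- *(O2) an object x with ∅ ∉ F^x, and sets A, B ∈ F^x with A<x<B.*

*Hence it has a linear lift for every order if and only if the same holds with "A∩B=∅" in place of "A<x<B".*

For unrestricted formulas, a single reduction also handles ties and strong orderability.

**Theorem 3.** *Given a quantifier-free propositional formula and an order < on its variables, it is NEXP-hard to distinguish these cases:*

- *for every order, the domain has a linear lift satisfying the extension rule;*
- *for <, it has no lift, even with ties.*

*Under the Exponential Time Hypothesis, the two cases cannot be distinguished in time 2^{2^{o(n)}}, even for explicitly listed domains.*

Exhaustive search takes time 2^{O(n2^n)}. Thus, under that hypothesis, the dependence on n is doubly exponential.

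**Theorem 4.** *Call nonempty sets A₁<…<A_t separated.*

- *(a) A domain without three separated members has a lift.*
- *(b) Suppose F contains seven separated k-element sets, k ≥ 1, and all their supersets of size at most 6k. Then F has no lift.*
- *(c) Weak orderability of an explicitly listed domain under (D) and (I) is NP-complete, with or without the extension rule.*

**Theorem 5.** *If constraints may also be applied to negated variables, the complexities are as follows.*

| Γ | linear, given order | linear, all orders | ties allowed, given order | ties allowed, all orders |
|---|---|---|---|---|
| affine | P | P | P | P |
| bijunctive, not affine | P | P | NP-complete | in Π₂ᵖ |
| any other | NEXP-complete | NEXP-complete | NEXP-complete | NEXP-complete |

All these problems lie in NEXP: list the domain, and guess and check a lift for each of the at most n! relevant orders.

From [9] we borrow two ideas: encoding a violated clause as a preference cycle, and forcing a comparison by means of a very good or very bad auxiliary object.

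## 2. Tools

Two sets are *adjacent* if they differ in one object. Lifts restrict to subdomains.

**Transfer.** By (I) and totality, a strict comparison in either of the pairs (A,B) and (A+x,B+x) implies the corresponding weak comparison in the other. In a linear lift, the two pairs compare identically.

**Concatenation.** Suppose F is partitioned into parts with no adjacent members in different parts. Then lifts of the parts can be placed one after another to give a lift of F.

**A common object.** Identify X with 1<…<n. For a ∈ X put

u_a(x) = 2^{n+x} if x>a,  u_a(a) = 0,  u_a(x) = −2^{n−x} if x<a,

and extend u_a additively to sets. If every member contains a, then u_a defines a linear lift.

**Layers.** Split X into disjoint sets W and K. The *address* of a member A is A∩W, and its *content* is A∩K. The *layer* at an address consists of the contents of the nonempty members with that address.

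**Lemma 6.** *Suppose the addresses and each layer are linearly ordered so that:*

- *(L0) the address order satisfies (I), and it moves in the direction required by (D) whenever an object of W is added to a nonempty member;*
- *(L1) (D) and (I) hold among the members with any one address;*
- *(L2) adjacent addresses order their common contents identically.*

*Then ranking first by address and then by content gives a linear lift.*

*An order satisfying (L0) exists if all addresses are nonempty and, for some g ∈ W, no two addresses avoiding g are adjacent.*

*Proof.* Additions from K preserve addresses and are covered by (L1). Additions from W are covered by (L0) and (L2).

For the last claim, rank an address α by u_g(α)+ε(α). Here ε(α)=0 if g∈α, ε(α)=1/3 if g<α, and ε(α)=−1/3 otherwise. An object other than g can be added only to an address containing g, where the value is additive. Adding g removes the term ε. This respects (D), and it cannot reverse a nonzero integer difference. ∎

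## 3. The polynomial cases

### Proof of Theorem 2

(O1) excludes a linear lift by [3]. In (O2), dominance gives A ≺ A+x and B+x ≺ B. Transfer along a path from A to B in F^x gives a contradiction.

Now assume that neither obstruction occurs. Call x an *atom* if ∅ ∈ F^x. Call distinct atoms x, v *neighbours* if {x,v} ∈ F.

*Claim. If x is an atom, every nonempty A ∈ F^x contains exactly one neighbour of x.*

A shortest path from A to ∅ in F^x passes through a singleton, which gives one neighbour. Suppose some member of F^x contains two neighbours v, v′, and let A be an inclusion-minimal member containing both. A shortest path from A to {v′} in F^x begins by deleting an object, and by minimality that object is v. So A−v and ∅ are distinct members of F^{xv}. A shortest path between them passes through a singleton {c}. Then {c,v,x} is an instance of (O1). This proves the claim.

For a non-atom x, put σ(x)=−1 if x<B for some B∈F^x, and σ(x)=1 otherwise. Let deg_A(v) be the number of neighbours of v in A. Rank sets lexicographically by (s(A),t(A)), where

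s(A) = Σ_{non-atoms x∈A} σ(x)2^x,

t(A) = Σ_{atoms v∈A} (n−deg_A(v))(n+1)^v.

In base n+1, the nonzero digits of t(A) are at exactly the atoms of A. The value s(A) determines the non-atoms of A. So the order is linear.

Adding a non-atom shifts s by a constant and leaves t unchanged. This satisfies (I), and it satisfies (D) because (O2) does not occur.

Adding an atom x leaves s unchanged. If v is its unique neighbour in A, then digit x rises from 0 to n−1 and digit v falls by one. Thus t increases exactly when x>v, which gives (D).

For (I), let x have neighbour v in A and neighbour v′ in B. If v=v′, both values change equally. Otherwise assume by symmetry that v>v′. By the claim, v∉B. Digit v is therefore nonzero for A and A+x, and zero for B and B+x. Digits above v change identically on both sides. Hence the comparison is preserved. ∎

### The algorithms of Theorem 1

First eliminate the quantified variables. For affine formulas use Gaussian elimination. For the other three classes use resolution, which preserves the class and the bound on clause width and therefore takes polynomial time.

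*Affine formulas.* Let Y be the set of objects whose flip preserves the solution space. The connected components of F are the cubes {S∪T : T⊆Y} with S∩Y=∅. A cube with S≠∅ has a common object. So a linear lift fails to exist exactly when ∅∈F and |Y|≥3. With ties allowed, the condition is ∅∈F and |Y|≥6, by [2,8].

*The other classes.* Form the implication digraph, using all two-variable clauses in the bijunctive case and only the implications in the IHSB cases. An object occurring on a directed cycle cannot be flipped alone. Partition F by the values of these objects. Every part has a common object, except possibly the part F₀ in which all these values are 0. Substituting those zeros gives a formula for F₀ with an acyclic implication digraph.

Any such formula has an isometric set of models. Let A, B be two models.

- In the bijunctive case, take the literals true in B and false in A. Choose the last one in a topological order and make it true in A. Its consequences already hold, so we get a model closer to B.
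- In the IHSB⁻ case, delete the objects of A∖B in topological order, and then add those of B∖A in reverse topological order. The IHSB⁺ case is dual.

The reduction at x is defined by φ[x=0]∧φ[x=1], which is again an acyclic formula of the same class. Hence F₀ is ample.

Test (O1) by enumeration. Test (O2) for each x by two satisfiability calls with extra unit clauses. The lifts constructed above are explicit, which completes the polynomial half of Theorem 1.

In the bijunctive case, whether F₀^x has two disjoint members is a 2-SAT question on two copies of the variables. So the version for all orders is also in P.

## 4. The hard cases

We use the following consequence of Post's classification [14] (see [6] for the clause descriptions). If Γ is in none of the four classes, then Γ-formulas define all Horn relations or all dual Horn relations. Long clauses can be split using auxiliary variables. It therefore suffices to prove hardness for existentially quantified Horn formulas and for their duals.

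The difficulty is that these domains are closed under intersection or union. The closure adds many unintended sets, and those must be ranked too. We first build one encoding that tolerates this, and then realise it in both kinds of domain.

Call a family *Horn definable* if it has a polynomial-size existentially quantified Horn formula. All formulas below can be constructed in polynomial time.

**Lemma 7.** *If F is closed under intersection and is the union of a bounded number of Horn definable families F_i, then F is Horn definable.*

*Proof.* In the formula for F_i, add a new positive literal f to every clause without a positive literal, and add f→x for all objects x. Quantifying f gives a definition of F_i∪{X}. Now F∪{X} consists of the intersections of one set from each F_i∪{X}, and "x is the conjunction of its copies" is a Horn condition. If necessary, one negative clause removes X. ∎

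### 4.1 Triangle systems

A *triangle system* has points 1,…,r and Boolean variables, each attached to a pair of points. The value true means that the natural order of that pair is reversed.

A *cell* on points k<m<l is a triple (x,y,z) attached to the pairs km, ml and kl. Each entry is a variable or the false constant ⊥. The cell imposes

x∧y → z  and  z → x∨y.

These conditions say exactly that the three comparisons are transitive. We require that distinct cells on the same three points share no variable. One *root* variable, attached to {1,r}, must be true.

**Lemma 8.** *For some constant r≥3, satisfiability is NEXP-hard for triangle systems presented as follows: variables have names of polynomial length, and the cell containing a given variable on three given points, if any, is computable in polynomial time.*

*Proof.* For a suitable fixed set of tiles, it is NEXP-hard to decide whether the 2^m×2^m torus can be tiled with one row beginning with a given word w₀…w_{m−1} [4, §6.1].

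Let x_t(p) mean that tile t is at position p, and take x_{w₀}(0,0) as the root. Impose these rules:

- no position has two tiles;
- a tile implies some compatible tile to its right, and some compatible tile above it;
- x_{w_i}(i,0) implies x_{w_{i+1}}(i+1,0).

Split long disjunctions using new variables for each position, and repeat premises where necessary. Every rule then has the form

Z₁∧Z₃∧Z₅ → Z₂∨Z₄.

The rules fall into a constant number of families. Within a family, each slot is either always ⊥ or contains different variables in different rules, and such a variable determines its rule efficiently.

Attach all these variables to {1,r}. Give each family five private points 1<m₁<…<m₅<r. For each rule, introduce variables L_i on {1,m_i} and R_i on {m_i,r}, except that L₁=R₅=⊥. Use the five cells (L_i,R_i,Z_i), together with

(⊥,R₂,R₁), (L₂,⊥,L₃), (⊥,R₄,R₃), (L₄,⊥,L₅).

The last four say R₁→R₂, L₃→L₂, R₃→R₄ and L₅→L₄.

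If Z₁, Z₃ and Z₅ hold, then R₂, L₄ and one of L₂, R₄ hold. Hence Z₂ or Z₄ holds. Conversely, if the rule holds, all nine cells are satisfied by

- R₁=Z₁ and L₅=Z₅;
- L₃=Z₃∧(Z₂∨¬Z₁) and R₃=Z₃∧(Z₄∨¬Z₅);
- L₂=L₃∨Z₂, R₂=R₁∨Z₂, L₄=L₅∨Z₄ and R₄=R₃∨Z₄. ∎

### 4.2 An intersection-closed encoding

Let the variable names have b bits, and put B=[b]×{0,1}. A *label* is a subset of B that contains at most one of (i,0), (i,1) for each i. It is *full* if it has b elements. Encode a name by its full label, and encode ⊥ by ∅.

Let Ω consist of objects μ₁,…,μ_r and a copy B_{kl} of B for each ordered pair k≠l. For α⊆Ω, put M(α)={k : μ_k∈α}, and let α_{kl}⊆B be its part in B_{kl}. Call α a *site* if:

1. every α_{kl} is a label, and |M(α)|≤3;
2. α_{kl}=α_{lk} for all distinct k,l∈M(α);
3. if M(α)={k<m<l} and one of α_{km}, α_{ml}, α_{kl} is full, then these three labels encode a cell on those points.

The *active points* of a site are those in M(α), except that all points are active if α⊆{μ₁,…,μ_r}. Let α₀ consist of μ₁, μ_r, and the root's label in both B_{1r} and B_{r1}.

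Sites are closed under intersection. For condition 3, a full label in the intersection occurs in both sites, so they encode the same cell. A point active in two sites is active in their intersection.

The family of sites is Horn definable. Conditions 1 and 2 are conjunctions of Horn clauses. For condition 3, simulate the circuit that finds the cell, using a variable for each value of each gate and Horn implications from inputs to outputs. If the three μ's are present and the input label is full, require or forbid each object of the three labels as the output prescribes, and reject if there is no cell. The extra conditions "k is active", "α⊆α₀" and "α=α₀" are also Horn.

A *coherent family* assigns a linear order to the active points of each site, such that:

- adjacent sites agree on their common active points;
- the order at ∅ is 1,…,r;
- r precedes 1 at α₀.

**Lemma 9.** *A coherent family exists if and only if the triangle system is satisfiable.*

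*Proof.* Consider the sites at which k and l are both active. They satisfy α_{kl}=α_{lk}, so adjacent ones have the same label α_{kl}. Those with a given label are connected: delete the other μ's and then the other labels, and also μ_k and μ_l if the label is empty.

So in a coherent family, the comparison of k and l depends only on this label. This defines truth values for the variables, with ⊥ false and the root true. Every cell is encoded by a site and is therefore satisfied.

Conversely, given a solution, reverse a pair exactly when its label encodes a true variable attached to that pair. At a site with at least three active points, either the labels encode a cell or no active pair has a full label. In both cases the comparisons are transitive. ∎

### 4.3 Horn domains

Take the objects in the order

w < c < d < g < z < 0 < 1 < … < r < Ω < v.

Juxtaposition denotes a set or a union. Put P=dgr and Q=cg0. Let W=Ω∪{v,w}. The domain consists of ∅ and the following layers.

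| Address | Contents |
|---|---|
| ∅ | c, cd, d, cg, dg, P, g, Q, Pz, gz, z, Qz, g0, g1, …, gr, 0, 01, 1, 12, 2, …, r |
| v | P, Pz, z, gr, r, ∅ |
| w | ∅, c, cg, Q, z, Qz |
| α₀ | cg, dg, P, g, Q, g0, gr, cg1, dg1, g1 |
| a nonempty site α⊊α₀ | cg, dg, P (if r is active), g, Q, g0, and gk for active k |
| any other site | g, and gk for active k |

The tail of the first row alternates the singletons {k} and the pairs {k,k+1}.

**Definability.** Each of the first three rows, with ∅ included, is closed under intersection. Note in particular that Pz∩Qz=gz. Every nonempty content other than cg1 and dg1 occurs in the first row. These two meet any first-row set in ∅ or in a first-row set. Finally, contents at two sites intersect in a content listed at the intersection of the sites, because activity is preserved under intersection.

So the domain is closed under intersection. There are boundedly many contents, and the sites carrying each are Horn definable. Lemma 7 applies.

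**A linear lift gives a coherent family.** Dominance gives

Pv ≺ grv ≺ rv ≺ v  and  w ≺ cw ≺ cgw ≺ Qw.

Transfer the outer comparisons by adding z and then removing v or w. This gives Pz ≺ z ≺ Qz, and hence P ≺ Q.

Dominance also gives c≺cd≺d and 0≺01≺1≺…≺r. Adding g gives cg≺dg and g0≺g1≺…≺gr.

There is a path of sites from ∅ to α₀, inside α₀, on which r stays active: add μ_r first and μ₁ last. There is a similar path for 1. So P≺Q, g0≺g1 and cg≺dg all hold at α₀. At that address,

dgr = P ≺ Q = cg0 ≺ cg1 ≺ dg1.

Removing d gives gr≺g1. The orders on the contents gk therefore form a coherent family.

**A coherent family gives a linear lift.** Order each layer as listed, using the coherent order for the contents gk in the last two rows. Then (L2) holds.

For (L0), use additive weights with distinct powers of 2 as absolute values, negative for w and positive otherwise. This respects (D): v is the largest object, w is the smallest, and objects of Ω are added only to sets containing g.

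For (L1), dominance can be read from the table. All additions within the first row are listed below, and both sides of each line are increasing.

| Added object | Before | After |
|---|---|---|
| c | d, g, g0 | cd, cg, Q |
| d | c, g, gr | cd, dg, P |
| g | c, d, z, 0, …, r | cg, dg, gz, g0, …, gr |
| z | P, g, Q | Pz, gz, Qz |
| 0 | cg, g, 1 | Q, g0, 01 |
| k, 0<k<r | g, {k−1}, {k+1} | gk, {k−1,k}, {k,k+1} |
| r | dg, g, {r−1} | P, gr, {r−1,r} |

The layers at v and w contribute only the further instances (P,∅)↦(Pz,z) and (∅,Q)↦(z,Qz). The further instances at α₀ are

(g,g0,g1)↦(cg,Q,cg1), (g,gr,g1)↦(dg,P,dg1), (cg,dg,g)↦(cg1,dg1,g1).

All of these preserve the order. Lemma 6 gives a linear lift, so the Horn case is NEXP-hard.

### 4.4 Dual Horn domains

Now each of c, d, 0, 1, …, r denotes a *block* of two objects. Each block x has an associated pair h_x of *anchors*. The order is

h_c < c < h_d < d < g < Ω < 0 < h₀ < 1 < h₁ < … < r < h_r.

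The blocks c, d are *lower*, and the others are *upper*. Let K be the union of the blocks. Write x⁺ for the successor of x in the cycle

0 → 1 → … → r → d → c → 0.

Let E_x consist of all subsets of x and all subsets of x⁺. For x∈{r,c}, it also contains all subsets of x∪x⁺⁺, that is, of rc and c1 respectively. No set in any of these families meets both a block and its successor.

A set *splits* a pair if it contains exactly one of its objects.

Describe a member by whether it contains g, by its set H of anchors, and by the sets α⊆Ω and p⊆K that it **omits**. The domain has three kinds of members.

- **(a)** g is present, H=∅ and α is a site. The set p is empty or lies in an active block, or else α=α₀ and p∈E_r∪E_c.
- **(b)** g is present and H≠∅. There are two restrictions. If H splits h_x, then α⊆α₀ and p∈E_x. If H=h_x and p meets x, then p does not split x⁺.
- **(c)** g is absent, α=Ω, and H is the union of the pairs h_x over a nonempty set S of blocks. The set p contains every block outside S.

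**Definability.** Taking a union of members unites their sets H and intersects their sets α and p. Each of the kinds (a) and (c) is closed under this operation.

Any other union is of kind (b). If it splits h_x, so does one of the two members, and the first restriction is inherited. If its anchor set is h_x, both members satisfy "if p meets x then p does not split x⁺", and this property is preserved by intersection.

Thus the domain is closed under union. There are boundedly many choices of g, H and p. Applying Lemma 7 to the complements gives a dual Horn definition.

Within a layer, write p◁q if the member omitting p is *better* than the member omitting q.

**A linear lift gives a coherent family.** Fix x and put y=x⁺. The layers containing g with H=h_x have the same contents for every α⊆Ω. By transfer they share one order ◁_x. It has two properties.

1. *∅◁_x y if y is upper, and y◁_x ∅ if y is lower.*

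   Fix o∈y. By transfer, the comparison of p with p+o is the same for all p⊆K∖(x+o). For the largest such p and α=Ω, the two members are g∪h_x∪x with and without o. The object o lies above that set if y is upper, and below it if y is lower. Apply (D) for each of the two objects of y.

2. *xy◁_x y if x is upper, and y◁_x xy if x is lower.*

   Fix o∈x. The comparison of p with p+o is the same for all p with y⊆p⊆K−o. Take p=K−o and α=Ω, and remove g. The two members become h_x+o and h_x. Again apply (D).

For a site α⊆α₀, the order ◁_x agrees with the layer (H=∅, α) on those sets of E_x that occur there. To see this, pass through a layer with one anchor of h_x.

For 0≤x<r, the two properties and transfer give x◁_x xy◁_x y. For x=d they give c◁_d cd◁_d d. So 1◁…◁r holds at the site ∅, and both 0◁1 and c◁d hold at α₀.

Transfer the last two comparisons into ◁_c and ◁_r respectively. We obtain

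rc ◁_r rd ◁_r d ◁_r ∅  and  ∅ ◁_c 0 ◁_c c0 ◁_c c1.

Hence rc◁∅◁c1 at α₀. Cancelling c gives r◁1. So the orders ◁ on the active blocks form a coherent family.

**A coherent family gives a linear lift.** We specify ◁ by a *priority list* of blocks and a *sign* for each block. Along the list, give the objects weights of absolute value 1, 3, 9, …, using a fixed order inside each block. Rank the sets p by total signed weight. On subsets of given blocks, the result depends only on the signs and relative priorities of those blocks.

The *normal* sign is + for upper blocks and − for lower blocks. Put S={x : h_x⊆H}.

- If H=∅, use normal signs, with the coherent order as the priority list. At α₀ use the list r,d,c,0,1.
- If H≠∅ but S=∅, use normal signs and the list x,x⁺,x⁺⁺, for any split pair h_x. The choice does not matter. Two families E_x involve two common blocks only in the cases E₀⊆E_c and E_d⊆E_r, and there the lists agree.
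- If S≠∅, reverse the normal sign of y exactly when S contains a block on the same side of g and farther from g than y. Use the following lists.

| S | Priority list |
|---|---|
| {r} | 0,1,…,r,d,c |
| {r,c} | 0,1,d,c,2,…,r |
| otherwise | d,c,0,1,…,r |

There is one *exception*. If H=h_x, reverse the sign of x in those p that contain x⁺. Here x⁺ has higher priority than x. Since 2(1+3+…+3^{j−1})<3^j, two sets that differ on x⁺ are still compared by objects of higher priority than x. In particular, the order remains linear.

We verify the hypotheses of Lemma 6. Its last assertion supplies (L0).

*Independence within a layer.* All the orders are additive, except when H=h_x. In that case, consider the object being added.

- If it lies in x⁺, each of the two sets p splits x⁺ before or after the addition. So neither meets x, and their weights change equally.
- If it lies in x, then either the two sets agree on x⁺ and their weights change equally, or their comparison is decided at higher priority than x.
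- Any other object changes both weights equally.

*Dominance within a layer.* Suppose an object of block y is added above or below an entire member.

If the member contains g, it contains neither h_y nor any farther anchor pair on that side. So y has its normal sign, as (D) requires. The exception does not interfere, by the first item above.

If the member has kind (c), then y∈S and the new object lies on the inner side of all the anchors present. So (D) requires the reversed sign. Every other block of S is on the same side as y and farther from g. Thus the sign is reversed by the general rule if |S|>1, and by the exception if S={y}.

*Agreement of adjacent layers.* Changing g does not change the rule for ◁. Nor does changing α when H≠∅. When H=∅, a change of α is covered by coherence.

It remains to add one anchor of h_x. All common sets p then lie in E_x, so the exception is irrelevant.

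If the smaller anchor set is empty, then α⊆α₀. At α₀ the list follows the successor cycle, as required. At any other site inside α₀, two blocks involved in E_x are both active only if all labels are empty, and then their order is natural.

If both anchor sets are nonempty and S does not change, the rule does not change.

Finally, suppose S becomes S+x. The signs of the blocks involved in E_x are unaffected. For the priorities there are two cases.

- If S=∅, the list for {x} orders those blocks along the successor cycle, starting at x.
- If S≠∅, all three lists agree on 0,…,r and on d,c. This leaves two transitions. For {c}→{r,c}, both lists have the order d,c,r. For {r}→{r,c}, both have the order 0,1,c.

Lemma 6 gives a linear lift. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

With ties, each transfer can turn a strict comparison into a weak one. We restore strictness after each step by one application of dominance.

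**The source problem.** Let 𝒞 be a set of tuples τ=(v₁,…,v₄,s,u), with v_i,u∈{0,1}^m and s∈{0,1}⁴, that is closed under complementing s. A *solution* consists of Boolean functions f₁,…,f₄ such that (f_i(v_i))_i≠s for every τ∈𝒞.

Solvability is NEXP-hard when 𝒞 is given by a formula. We reduce from Succinct 3-SAT [12]. Put a_i=s_i⊕s₄. Include τ in 𝒞 if v₄=0^m and one of the following holds:

- v_i=v_j and a_i≠a_j for some i<j≤3;
- u records a clause index and all gate values of the input circuit, showing that a clause on v₁,v₂,v₃ is falsified by the values a₁,a₂,a₃.

After complementing all four functions if necessary, a solution has f₄(0^m)=0. The constraints then say exactly that f₁=f₂=f₃ is a satisfying assignment.

**The domain.** Put N=5m+4 and L=N+2. Let R contain two objects for each bit of τ, so that τ has an N-element code ⟨τ⟩⊆R.

The content objects are y₁,y₂,z₁,z₂,…. Put p_j={y₁,y₂,z₁,…,z_j}. Choose eight *runs* B_{i,b}, for 1≤i≤4 and b∈{0,1}. Each consists of 2L+1 consecutive sets p_j and is preceded by three unused indices. Write lo, mid and hi for the first, middle and last set of a run.

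The address objects are g, the set R, tags t₁,…,t₄, and three objects e, c_e, h_e for each triple e=(i,b,b′). Reading i modulo 4, put

B_e⁻=B_{i,1−b},  B_e⁺=B_{i+1,b′},  p_j=lo B_e⁺,  p_k=hi B_e⁻.

The layers are as follows, where ρ⊆R.

| Address | Contents |
|---|---|
| {g}∪⟨τ⟩, for τ∈𝒞 | all eight runs |
| {g,t_i}∪ρ, where ρ has exactly one object for each bit of v_i | B_{i,0} and B_{i,1} |
| {g,e}∪ρ, where ρ omits the objects encoding s_i≠b and s_{i+1}≠b′ | B_e⁻ and B_e⁺, and also ∅ if ρ=∅ |
| {g,e,c_e} | ∅, p_{j−1}, p_j |
| {g,c_e} | ∅, p_{j−2}, p_{j−1} |
| {c_e} | all initial segments of p_{j−2} |
| {g,e,h_e} | ∅, p_k, p_k−y₁ |
| {g,h_e} | ∅, p_k−y₁, p_k−y₁−y₂ |
| {h_e} | all final segments of p_k−y₁−y₂ |

Segments may be empty, and refer to the distinguished order

all c_e < y₁ < y₂ < (g, R, all t_i, all e) < z₁ < z₂ < … < all h_e.

There are O(m) objects, and the table gives a polynomial-size quantifier-free formula.

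**A lift for this order gives a solution.** At {c_e}, dominance gives ∅≺p_{j−2}. Transfer and dominance give ∅⪯p_{j−2}≺p_{j−1} at {g,c_e}, and then ∅≺p_j at {g,e,c_e}. Thus ∅⪯p_j at {g,e}. Starting from {h_e} and using y₂ and then y₁ gives p_k⪯∅ in the same way. Hence hi B_e⁻ ⪯ lo B_e⁺ at {g,e}.

Define f_i(v) to be a bit b for which lo B_{i,b} ⪯ lo B_{i,1−b} at the address consisting of g, t_i and the code of v.

Suppose some τ∈𝒞 has f_i(v_i)=s_i for all i. Its address can be reached in at most N+1 steps from each of those four addresses, and from each {g,e} with e=(i,s_i,s_{i+1}): complete the code and then remove the tag.

Along these paths, dominance orders each run increasingly. Moving one endpoint by one place in its run makes a weak comparison strict. Do this at the start and after every step, at most L times in all. Raise the right endpoint on the first four paths, and lower the left endpoint on the others. At the address of τ we get, for every i,

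lo B_{i,s_i} ≺ mid B_{i,1−s_i} ≺ lo B_{i+1,s_{i+1}}.

This is a cycle. So the f_i form a solution.

**A solution gives a linear lift for every order.** Split each layer into connected components under adjacency. Order each component by u_g, except at {c_e} and {h_e}, where we use u_{c_e} and u_{h_e}. Any concatenation of the components satisfies (L1). We choose the concatenations to satisfy (L2).

The layers at {c_e} and {h_e} are connected. On the path from either of them to {g,e}, consecutive layers share only ∅ and one other content. After the first layer, ∅ is a component by itself. Copy its comparison along each path.

At {g,e}, this prescribes how ∅ compares with each of the two runs. Extend to an order of the three components, and use the resulting order of the two runs at every address {g,e}∪ρ.

At an address {g,t_i}∪ρ encoding v, put B_{i,f_i(v)} first.

The address of τ now inherits an orientation of the eight-cycle

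B_{1,s₁}, B_{1,1−s₁}, B_{2,s₂}, …, B_{4,1−s₄}.

The vector (f_i(v_i))_i is neither s nor its complement. So some edge points forward and some edge points backward. The orientation is acyclic and extends to a linear order.

There are no other adjacencies between addresses, so Lemma 6 applies. The only singleton members are the {c_e} and {h_e}, and the address order of that lemma ranks them according to the order on objects.

**The lower bound in n.** Apply the construction to an ordinary 3-CNF with ν variables, listing 𝒞 directly and taking m=⌈log₂ν⌉. Then n=O(log ν), and the domain can be listed in polynomial time. An algorithm with running time 2^{2^{o(n)}} would solve 3-SAT in time 2^{o(ν)}. ∎

## 6. Rankings with ties

### Proof of Theorem 4

**(a)** Over the nonempty members, let a be the least maximum and b the greatest minimum. Put

L={x : x≤a},  M={x : a<x<b},  H=X∖(L∪M).

No nonempty member lies inside M, since that would give three separated members.

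Rank A first by Σ_{x∈A∩H}2^x − Σ_{x∈A∩L}2^x. As a second criterion use |A∩M| if A misses H, −|A∩M| if A misses L, and 0 otherwise.

An object above a member is not in L. If it is in M, the member misses H. This and its mirror image give (D).

Comparisons under the first criterion survive every addition. Two sets tied under it have the same part outside M. Adding an object then preserves their comparison or makes it a tie. This gives (I).

**(b)** Group the seven sets as C<Y<Q<Z<D, where Y and Z are each a union of two. Dominance gives C ≺ C∪Y.

Move from C₀=C to C_{2k}=Q, one object at a time, by first adding Q and then removing C. Let Z_t consist of the t lowest objects of Z. We claim that C_t ≺ C_t∪Y∪Z_t for all t. Indeed, transfer and dominance give the induction step

C_{t+1} ⪯ C_{t+1}∪Y∪Z_t ≺ C_{t+1}∪Y∪Z_{t+1}.

Every set used contains C or Q and has at most 6k objects. Thus Q≺Q∪Y∪Z. The mirror argument, starting from D∪Z≺D, gives the opposite comparison.

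**(c)** Membership in NP is clear. Dinur, Regev and Smyth [7] proved that, for every constant c≥2, it is NP-hard to distinguish 2-colourable 3-uniform hypergraphs from those that are not c-colourable. Take c=13. Let F consist of all vertex sets of size at most 18 that contain an edge. This domain has polynomial size and no singletons.

Given a 2-colouring, put one colour class below the other. Every member meets both classes. Weights −2^x on the lower class and 2^x on the upper class define a linear lift.

Conversely, suppose some order has a lift. As in greedy hypergraph colouring [13], cut the order from the left into shortest intervals containing an edge, followed by an edge-free remainder. By (b), there are at most six such intervals. Give each interval two private colours, one of them for its last vertex alone, and give the remainder one more colour. This is a proper 13-colouring. ∎

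### Proof of Theorem 5

Close Γ under negation of arguments. If the resulting language is Horn or dual Horn, it is both. It is then closed under majority, and so it is bijunctive. A language in the last row is therefore in none of Schaefer's four classes. With constants it defines every Boolean relation [15], and Theorem 3 applies.

Section 3 covers the affine row and linear lifts in the bijunctive row. It remains to treat bijunctive formulas with ties.

**Upper bounds.** Pass to F₀ as in Section 3. If ∅∉F₀, its formula has a positive clause of width at most two. Theorem 4(a) then gives a lift for every order.

Otherwise the clauses have the forms ¬x, ¬x∨¬y and x→y. Let G be the neighbour graph on the atoms. Every clique of G is a member, and the atoms of every nonempty member form a nonempty clique.

A non-atom x occurring in a member has a clause x→y. Fix one, and give x the weight 2^x if x>y and −2^x otherwise. Given a lift of the cliques, rank members first by total non-atom weight and then by their sets of atoms. This is a lift, because x can be added only to sets containing y. So F₀ has a lift exactly when the cliques of G do.

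We now use an observation of Kannai and Peleg [8]. On a triangle a<b<c, adding c to a≺ab and adding a to bc≺c shows that abc is tied with ac.

A lift of the cliques of size at most three therefore extends to all cliques, by ranking A as {min A, max A}. Each instance of (D) or (I) reduces to one on these extreme objects together with the added object. The problem thus has an equivalent explicit instance of polynomial size, independent of the order. This gives membership in NP and Π₂ᵖ respectively.

**NP-hardness.** A bijunctive relation is the conjunction of its projections onto at most two coordinates. If it is not affine, one such projection has exactly three tuples. With negated arguments we can therefore define ¬x∨¬y, and hence the cliques of any graph.

We reduce from 3-SAT. Take a vertex for every literal. For every occurrence of a literal ℓ, take new vertices w,c,a,s,r,x,h, with

- the triangles ash, axh, wcx and wrx;
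- an edge from c to ℓ, and an edge from ¬ℓ to a;
- an edge from s to the vertex r of the cyclically next occurrence in the same clause.

Order the vertices by type: w<c<literals<a<s<r<x<h.

Suppose there is a lift, and write ∼ for a tie. Then

axh ∼ ah ∼ ash ≺ sh  and  wr ≺ wrx ∼ wx ∼ wcx.

Transfer gives ax⪯s and r⪯cx. Make a variable true if its positive literal is ranked strictly above its negative literal. For a false literal ℓ we have c≺ℓ⪯¬ℓ≺a. Hence cx⪯ax, and so r⪯s. Each s is strictly below the next r in its clause. Three false literals would therefore give a cycle.

Conversely, take a satisfying assignment. Define values u as follows.

- True literals have value 3, and false literals have value 0. Put u(c)=u(ℓ)−1 and u(a)=u(¬ℓ)+1.
- Choose u(r),u(s)∈[10,20] so that each s is strictly below the next r. Require u(s)≤u(r) at true occurrences and u(r)≤u(s) at false ones. This is possible because each clause has a true occurrence.
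- An edge in no triangle gets the mean of its endpoints' values. Put u(ax)=u(s) and u(cx)=u(r).
- A triangle gets the value of the edge joining its extreme vertices.

The remaining values are:

| w | wc, wr | wx | as | rx | x | ah | sh, xh | h |
|---|---|---|---|---|---|---|---|---|
| −10 | −9 | −8 | 5 | 25 | 30 | 40 | 41 | 42 |

Dominance holds by inspection. For (I), the next table lists the cliques to which each vertex can be added. In every row the values are nondecreasing both before and after the addition. Primes refer to the neighbouring occurrences in the clause.

| Vertex | Cliques |
|---|---|
| h | a, as, ax, s, x |
| w | c, r, cx, rx, x |
| a | ¬ℓ, s, x, sh, xh, h |
| c | w, wx, ℓ, x |
| s | a, r′, ah, h |
| r | w, wx, s′, x |
| x | w, wc, wr, then a and c in order of value, then r, ah, h |

Adding a literal replaces each neighbour's value by its mean with the literal's value, which also preserves order. So u defines a lift. ∎

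## 7. What remains open

Theorem 1 concerns linear lifts for a given order. With ties, or for all orders, Theorem 5 locates the exponential blow-up only for languages that allow negated arguments. We have not settled those variants for Horn and dual Horn formulas, or the variant with ties for IHSB⁺ formulas. The entry "in Π₂ᵖ" in Theorem 5 is only an upper bound.
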